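\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{con}[lem]{Conjecture}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\RR}{{\mathcal{R}}}
\newcommand{\e}{{\mathbf{e}}}

\begin{document}
\title[Skew-standard tableaux of bounded height]{Every identity for skew-standard tableaux of bounded height has a bijective proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zeilberger asked whether the identities that his program found for
standard Young tableaux in skew strips with three rows can be proved
bijectively by one method, and Eu showed that they can. In this paper
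we settle the question for any number of rows and for all identities
at once. Every polynomial differential relation among the exponential
generating functions of skew strips and of simple walks in the
classical Weyl chambers has a bijective proof, assembled by the
involution principle from reflections and cyclic matchings of
parentheses. This includes the linear recurrences in every height and
the Painlev\'e equations. For skew strips the bijections run in
polynomial average time. We also show that descent-preserving
bijections suffice for the linear identities with constant
coefficients if and only if there are at most three rows.
\end{abstract}

\maketitle

\section{Introduction}
Standard Young tableaux (SYTs) of bounded height have few closed
formulae, but they satisfy a great many identities. Given a partition
$\mu$ with at most $k$ parts, let $\T_k(\mu;n)$ be the set of SYTs
with $n$ entries and shape $\lambda/\mu$, where $\lambda$ is any
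partition with at most $k$ parts. These are the tableaux in a
\emph{skew strip} with $k$ rows. We write $\T_k(n)$ when $\mu$ is
empty. In 1981, Regev showed that $|\T_3(n)|$ is the Motzkin number
$m_n$~\cite{Regev_81}, and in 1989 Gouyou-Beauchamps found formulae
for $k=4,5$~\cite{Gouyou}. For general $k$, Gessel expressed the
exponential generating function as a determinant of Bessel
functions~\cite{Gessel}. Hence $|\T_k(n)|$ satisfies a linear
recurrence with polynomial coefficients; see also~\cite{Zeilberger}.
Determinants of the same kind count walks in Weyl
chambers~\cite{GM}, and they obey nonlinear equations of Painlev\'e
type~\cite{AvM,TW}.

Regev later conjectured that
\begin{equation}\label{eq:Regev}
|\T_3((2,1,0);n-3)|=m_{n-1}-m_{n-3}
\end{equation}
\cite{Regev_09}. Ekhad and Zeilberger proved this and hundreds of
similar identities by the WZ method~\cite{EZ}. Zeilberger asked for a
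uniform construction of bijective proofs, or else for a proof that
natural bijections do not exist. Eu gave such a construction from a
bijection between $\T_3(n)$ and the Motzkin paths~\cite{Eu}.
Bijections between $\T_k(n)$ and lattice paths are now known for every
$k$, by work of Eu, Fu, Hou and Hsu~\cite{EFHH}, of Burrill, Courtiel,
Fusy, Melczer and Mishna~\cite{BCFMM}, and of
Krattenthaler~\cite{Krattenthaler}; see the survey~\cite{Mishna}.

These bijections do not explain the identities that appear beyond
three rows. For example, let $a_n$, $b_n$ and $c_n$ be the numbers
$|\T_4(\mu;n)|$ for $\mu=\emptyset$, $(1,1)$ and $(2,2)$. We shall see
that
\begin{equation}\label{eq:four}
b_{n+2}+4b_{n+1}+7a_{n+2}+4a_n=7c_n+12b_n+a_{n+3}+8a_{n+1}.
\end{equation}
To our knowledge, even the recurrence for $|\T_k(n)|$ has had no
bijective proof for general $k$. The closest general method is that of
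Wood and Zeilberger~\cite{WZ}, which translates a given algebraic
proof into a bijection step by step. Theorems that supply a bijection
for \emph{every} identity of some kind are known for regular
languages~\cite{BLS} and, when sizes are ignored, for certain families
of trees~\cite{FL}.

In this paper we prove such a theorem for tableaux of bounded height
(Theorem~\ref{thm:main}). The identity may involve skew strips of
different heights, walks in Weyl chambers, shifts of $n$, polynomial
coefficients and binomial convolutions. If it is true, then it follows
from a fixed list of elementary moves on words, and these moves combine
into a bijection between its two sides. The bijection comes with a
finite certificate, so it proves the identity and does not presuppose
it. The moves are classical, and so is the involution principle of
Garsia and Milne~\cite{GarsiaMilne} that combines them. What is new is
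that the list is complete, and complete over the integers. A
certificate with rational coefficients is easier to obtain, but it only
matches several copies of one side with as many copies of the other.

For skew strips the bijections take polynomial time on average
(Theorem~\ref{thm:time}). The other half of Zeilberger's question also
has an answer, if we ask that a natural bijection preserve descents.
For linear identities with constant coefficients, such bijections always
exist when $k\le3$. For each $k\ge4$ there is an identity that has
none, and \eqref{eq:four} is an example (Theorem~\ref{thm:descent}).

\medskip
Section 2 describes the moves and the way they are combined. Section 3
contains the three theorems. We close with a conjecture on avoiding
the involution principle.

\section{Reflections, rotations and the $k$-rowed SYTs}
A \emph{class} $\A$ is a sequence of finite sets $\A(n)$, $n\ge0$. Its
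generating function is $\sum_n|\A(n)|t^n/n!$. The sum $\A+\B$ is the
disjoint union. An object of size $n$ in the product $\A\B$ consists of
a set $I\subseteq[n]$, an object of $\A(|I|)$ and an object of
$\B(n-|I|)$. For words on disjoint alphabets this is a shuffle. The
derivative is given by $\A'(n)=\A(n+1)$. We denote by $t$ the class with
a single object, of size $1$. Thus $(t\A')(n)$ consists of $n$ copies of
$\A(n)$.

A walk in $\ZZ^r$ is \emph{simple} if its steps are among
$\pm\e_1,\dots,\pm\e_r$. Our \emph{basic classes} are the following.
\begin{itemize}
\item $E$ is the class of words on one letter.
\item $U_j$, for $j\in\ZZ$, is the class of simple walks in $\ZZ$ from
$0$ to $j$. For $v\in\ZZ^r$, the product $U^v:=U_{v_1}\cdots U_{v_r}$ is
the class of simple walks in $\ZZ^r$ with displacement $v$.
\item $C_W(a,b)$ is the class of simple walks from $a$ to $b$ in the open
chamber of a Weyl group $W$ of type $A$, $B$ or $D$. The three chambers
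are $x_1>\dots>x_r$, $\;x_1>\dots>x_r>0$ and $x_1>\dots>x_{r-1}>|x_r|$,
and $a,b$ are integer points of the chamber.
\item $T_k(\mu)$ is the class formed by the sets $\T_k(\mu;n)$. We put
$Q_d:=T_2((d-1,0))$ for $d\ge1$.
\end{itemize}
We identify a tableau with the word whose $j$th letter is the row
containing $j$. Place $k$ walkers at the points $x_i=\mu_i+k-i$, and let
the letter $i$ advance the $i$th walker by one unit. Then $T_k(\mu)$
consists of the words for which no two walkers ever meet.

Let $\PP$ be the polynomial ring over $\ZZ$ in $t$ and in independent
symbols $X,X',X'',\dots$ for each basic class $X$. It has the obvious
derivation, with $t'=1$. An \emph{expression} is an element of $\PP$
with nonnegative coefficients. It stands for a class, a coefficient $c$
meaning $c$ numbered copies. The operations on expressions agree with
those on classes up to \emph{rearrangement}. By this we mean renumbering
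copies, reordering factors and, for the Leibniz rule, noting which
factor owns the last position.

\medskip
We now list our \emph{relations}. In each of them, carry the negative
terms to the other side. The result is an equation $P=Q$ between
expressions, and we give a size-preserving bijection between $P$ and
$Q$, called a \emph{move}. The first group comes from the reflection
principle. Move (A2) is due to Gessel and Zeilberger~\cite{GZ}, and (A3)
is a form of Stembridge's Pfaffian involution~\cite{Stembridge}.

\begin{enumerate}
\item[(A1)] $E'=E$, $\;U_j'=U_{j-1}+U_{j+1}$ and $U_{-j}=U_j$. For the
first two, delete the last letter. For the third, negate all steps.

\item[(A2)] $C_W(a,b)=\sum_{w\in W}\det(w)\,U^{b-wa}$. An object on the
right is a walk from $wa$ to $b$. If it touches a reflecting hyperplane
of $W$, take the last time it does so and the first such hyperplane in
a fixed order, and reflect the part of the walk before that time. This
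is a sign-reversing involution. A simple walk cannot cross a hyperplane
without touching it, so the remaining walks form $C_W(a,b)$.

\item[(A3)] With $\varepsilon=0$ for $k$ even and $\varepsilon=1$ for $k$ odd,
$$T_k(\mu)=E^{\varepsilon}\sum_{\pi}(-1)^{\mathrm{cr}(\pi)}
\prod_{\{i,j\}\in\pi,\ i<j\le k}Q_{x_i-x_j}.$$
Here $\pi$ runs over the perfect matchings of $[k+\varepsilon]$, and
$\mathrm{cr}(\pi)$ is the number of crossings. An object on the right is
a matching $\pi$ and a word for which matched walkers never meet. There
are two cases.
\begin{itemize}
\item Some walkers meet. The first meeting involves just two walkers
$i$ and $i+1$, which are not matched to each other. Exchange $i$ and
$i+1$ in $\pi$ and in the part of the word after the meeting.
\item No walkers meet, and $\pi\ne\{\{1,2\},\{3,4\},\dots\}$. Take the
least odd $i$ with $\{i,i+1\}\notin\pi$, and exchange $i$ and $i+1$ in
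$\pi$ only.
\end{itemize}
Each rule is an involution that changes $\mathrm{cr}(\pi)$ by one. The
remaining objects form $T_k(\mu)$.

\item[(A4)] $Q_d=\sum_{-d<j\le d}U_j$. Read the letters $1,2$ as steps
$+1,-1$, so that $Q_d$ consists of the walks from $0$ that avoid $-d$.
As long as the walk ends above $d$, negate its steps up to its first
visit to $d$. This lowers the end point by $2d$. To go back, as long as
the walk visits $-d$, negate its steps up to the first such visit.
\end{enumerate}

The second group comes from the cycle lemma of Dvoretzky and
Motzkin~\cite{DM}. Parentheses written around a circle are matched as
usual, by repeatedly pairing off an opening one and a closing one that
immediately follows it. This matching commutes with rotation.

\begin{enumerate}
\item[(B1)] $tU_{j-1}=jU_j+tU_{j+1}$ for $j\ge1$. An object of
$tU_{j-1}$ is a walk to $j$ with a marked up step, and an object of
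$tU_{j+1}$ is a walk to $j$ with a marked down step. Match up steps with
down steps around the circle. If the marked up step is matched, pass the
mark to its partner. Otherwise record which of the $j$ unmatched steps
it is.

\item[(B2)] For $v,h\in\ZZ^r$ with $h\cdot v=0$,
$$R(v,h):=\sum_{i=1}^r h_i\,(U^{v+\e_i}-U^{v-\e_i})=0.$$
Attach $|h\cdot s|$ parentheses to each step $s$, opening if
$h\cdot s>0$ and closing if $h\cdot s<0$. By appending $s$, regard the
$|h\cdot s|$ copies of $U^{v-s}$ as the walks to $v$ with last step $s$
and with one parenthesis of that step marked. Since $h\cdot v=0$, all
parentheses are matched around the circle. Pass the mark to its partner,
and rotate the word until the marked step is last. This is a
sign-reversing involution.
\end{enumerate}

For example, $v=(2,1)$ and $h=(1,-2)$ give
$U_3U_1+2U_2U_0=U_1U_1+2U_2U_2$. Write $a,b,\bar b$ for
$\e_1,\e_2,-\e_2$, and take the walk $ba\bar ba$ in $U_2U_0$. Appending
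$b$ we obtain
$$\begin{array}{ccccc} b&a&\bar b&a&b\\ {))}&{(}&{((}&{(}&{))}\end{array}$$
The parentheses of the last step are matched in the fourth and the third
step. The rotated words are $bba\bar ba$ and $abba\bar b$. So the two
copies of $ba\bar ba$ go to $bba\bar b$ in $U_1U_1$ and to the second
copy of $abba$ in $U_2U_2$.

\medskip
A move between $P$ and $Q$ gives one between $HP^{(i)}$ and $HQ^{(i)}$,
for any monomial $H$ and any $i\ge0$: we keep the part of the object
that belongs to $H$ and apply the move to the rest. Let $F$ and $G$ be
expressions. A \emph{certificate} for $F=G$ is an equation
\begin{equation}\label{eq:cert}
F-G=\sum_{s}H_s\,(P_s-Q_s)^{(i_s)}\qquad\text{in }\PP,
\end{equation}
where the sum is finite, each $H_s$ is a monomial, and each $P_s=Q_s$ is
one of our relations, read in either direction. It can be checked by
expanding polynomials.

Given a certificate, put $P=\sum_sH_sP_s^{(i_s)}$ and
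$Q=\sum_sH_sQ_s^{(i_s)}$. Then $F+Q$ and $G+P$ are the same polynomial,
so there is a rearrangement $\alpha:F+Q\to G+P$. The moves give a
bijection $\beta:P\to Q$. We define $\phi:F\to G$ as follows.
\begin{enumerate}
\item[(C1)] Apply $\alpha$ to the given object.
\item[(C2)] If the result lies in $G$, stop. Otherwise apply $\beta$ to
it and return to (C1).
\end{enumerate}
This is the Garsia--Milne principle~\cite{GarsiaMilne}. We are iterating
the bijection
\begin{equation}\label{eq:gamma}
\gamma=(\mathrm{id}+\beta)\circ\alpha:\ F+Q\longrightarrow G+Q .
\end{equation}
Since $Q(n)$ is finite, the trajectories that start in $F(n)$ are
disjoint paths ending in $G(n)$, and every object of $G(n)$ is the end of
one of them. Hence $\phi$ is a size-preserving bijection.

\section{Zeilberger's question for any number of rows}
\subsection{A certificate for every identity}
Our main result says that the relations of Section 2 account for all
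identities.

\begin{thm}\label{thm:main}
Let $F$ and $G$ be expressions with $|F(n)|=|G(n)|$ for all $n\ge0$. Then
$F=G$ has a certificate, which can be computed from $F$ and $G$. Hence
the procedure {\rm(C1), (C2)} gives a bijective proof of the identity.
\end{thm}

We need two preliminary results. The first is a standard consequence of
differential Galois theory. The generating function of $U_j$ is the
Bessel function $u_j=I_j(2t)$.

\begin{lem}\label{lem:indep}
The functions $t$, $e^t$, $u_0$, $u_1$ are algebraically independent
over $\CC$.
\end{lem}

\begin{proof}
We have $2u_1=u_0'$, and $u_0$ solves $ty''+y'-4ty=0$. This is Bessel's
equation of order $0$ in the variable $2it$, so its Galois group over
$\CC(t)$ is $SL_2(\CC)$ by a theorem of Kolchin~\cite{Kolchin}. Its group
over $\CC(t,e^t)$ is a normal subgroup with abelian quotient, hence is
again $SL_2(\CC)$. This group is transitive on the nonzero solutions.
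Thus a polynomial over $\CC(t,e^t)$ that vanishes at $(u_0,u_0')$
vanishes at $c_1(y_1,y_1')+c_2(y_2,y_2')$ for all nonzero
$(c_1,c_2)\in\CC^2$, where $y_1,y_2$ is a basis of solutions. Since the
Wronskian is nonzero, the polynomial is zero.
\end{proof}

The second result is what makes the certificates integral. Fix $r\ge1$.
Let $Y$ be the free abelian group on the monomials
$y^v=y_1^{v_1}\cdots y_r^{v_r}$ with $v\in\ZZ_{>0}^r$, graded by
$|v|=v_1+\dots+v_r$. Put $S=y_1+\dots+y_r$. Let $N$ be the graded
subgroup of $Y$ spanned by the elements
$$S^m\rho(v,h),\qquad\text{where }\rho(v,h)=\sum_{i=1}^r h_i\,y^{v+\e_i},$$
for $m\ge0$, $v\in\ZZ_{>0}^r$ and $h\in\ZZ^r$ with $h\cdot v=0$.

\begin{pro}\label{pro:factorial}
If integers $a_v$ satisfy $\sum_{|v|=d}a_v\prod_i(v_i-1)!=0$, then
$\sum_{|v|=d}a_vy^v\in N$.
\end{pro}

\begin{proof}
The case $r=1$ is trivial, so let $r\ge2$ and $d\ge r$. Define
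$\sigma:Y\to\ZZ$ by $\sigma(y^v)=\prod_i(v_i-1)!$. Since
$\sigma(y^{v+\e_i})=v_i\,\sigma(y^v)$, we have $\sigma(\rho(v,h))=0$ and
$\sigma(Sy^v)=|v|\,\sigma(y^v)$. So $\sigma$ induces a nonzero
homomorphism $Y_d/N_d\to\ZZ$, and we must show that it is injective. Fix
a prime $p$ and put $V=Y/(N+pY)$. We shall prove by induction on $d$ that
\begin{equation}\label{eq:dim}
\dim_{\mathbb{F}_p}V_d\le1.
\end{equation}
This suffices. Indeed, $Y_d/N_d$ is finitely generated and infinite, so
\eqref{eq:dim} for all $p$ forces it to be isomorphic to $\ZZ$.

For $v\in\ZZ_{>0}^r$ write $v_i=p(c_i-1)+b_i$ with $1\le b_i\le p$. We
call $c\in\ZZ_{>0}^r$ the \emph{block} of $v$, and we call the $b_i$ its
\emph{digits}. Let $B=\sum_ib_i$, and put $z^v=y^v/\prod_i(b_i-1)!$ in
$Y/pY$. For $w\in\ZZ_{>0}^r$ and $i\ne j$, the element
$\rho(w,\,w_j\e_i-w_i\e_j)$ gives
\begin{equation}\label{eq:two}
w_j\,y^{w+\e_i}=w_i\,y^{w+\e_j}\qquad\text{in }V.
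\end{equation}
If the $i$th and $j$th digits of $w$ are less than $p$, this says that
$z^{w+\e_i}=z^{w+\e_j}$ in $V$. Two vectors with the same block and the
same digit sum are joined by such transfers of one unit. Hence the image
of $z^v$ in $V$ depends only on $c$ and $B$, and we denote it by
$z(c,B)$. We claim that
\begin{equation}\label{eq:vanish}
z(c,B)=0\qquad\text{if }B\le p(r-1)\text{ and }c\ne(1,\dots,1).
\end{equation}
Choose $i$ with $c_i\ge2$, and choose $v$ with block $c$, digit sum $B$
and $b_i=1$. The other digits add up to less than $p(r-1)$, so $b_j<p$
for some $j\ne i$. Then $w=v-\e_i$ is positive, $p$ divides $w_i$, and
$p$ does not divide $w_j$. Now \eqref{eq:two} gives $y^v=0$ in $V$, as
claimed.

If $d\le p(r-1)$, then by \eqref{eq:vanish} the space $V_d$ is spanned
by $z((1,\dots,1),d)$, and \eqref{eq:dim} holds. For larger $d$ we use
the homomorphisms
$$\Phi_\delta:Y\to V,\qquad \Phi_\delta(y^c)=z(c,\,p(r-1)+\delta)
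\qquad(1\le\delta\le p).$$
They have the following three properties.
\begin{itemize}
\item $\Phi_1(\rho(c,h))=0$. The vector $pc+\e_i$ has block $c+\e_i$,
its $i$th digit is $1$, and its other digits are $p$. So the image of
$\rho(pc,h)\in N$ in $V$ is $(p-1)!^{\,r-1}\,\Phi_1(\rho(c,h))$.
\item $S\,\Phi_\delta(f)=\delta\,\Phi_{\delta+1}(f)$ for $\delta<p$. Let
$v$ have block $c$ and digit sum $B=p(r-1)+\delta$. If $b_i<p$, then
$y_iz^v=b_iz^{v+\e_i}$ has image $b_i\Phi_{\delta+1}(y^c)$. If $b_i=p$,
then $v+\e_i$ has block $c+\e_i$ and digit sum $B+1-p\le p(r-1)$. By
\eqref{eq:vanish} the image of $y_iz^v$ is then $0$, which is again
$b_i\Phi_{\delta+1}(y^c)$. Now sum over $i$ and use
$B\equiv\delta\pmod p$.
\item $S\,\Phi_p(f)=-\Phi_1(Sf)$. This follows from
$y_iz^{pc}=z^{pc+\e_i}/(p-1)!$ and Wilson's theorem.
\end{itemize}
By the last two properties, $\Phi_1(f)=0$ implies that
$\Phi_\delta(f)=0$ for all $\delta$ and that $\Phi_1(Sf)=0$. With the
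first property, this shows that every $\Phi_\delta$ vanishes on $N+pY$.

Now let $d>p(r-1)$, and write $d=p(d'-1)+\delta$ with $1\le\delta\le p$.
Then $r\le d'<d$. A vector of degree $d$ satisfies $d=p(|c|-r)+B$. So
either $B=p(r-1)+\delta$ and $|c|=d'$, or $B\le p(r-1)$ and $|c|>d'\ge r$.
In the second case $z(c,B)=0$ by \eqref{eq:vanish}. Hence $\Phi_\delta$
induces a surjection $V_{d'}\to V_d$, and \eqref{eq:dim} follows by
induction.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:main}.} Let $J$ be the set of
all sums of the form on the right of \eqref{eq:cert}. It is an ideal of
$\PP$, it is closed under differentiation, and its elements have
generating function zero. We must show that $F-G\in J$.

Let $\RR=\ZZ[t,E,U_0,U_1,U_2,\dots]$. Let $D$ be the derivation of $\RR$
given by $Dt=1$, $DE=E$, $DU_0=2U_1$ and $DU_j=U_{j-1}+U_{j+1}$ for
$j\ge1$. By (A1) we have $f'\equiv Df\pmod J$ for $f\in\RR$. By (A1)--(A4)
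every basic class is congruent to an element of $\RR$, and so the same
holds for every element of $\PP$. It therefore suffices to show that an
element $f\in\RR$ with generating function zero lies in $J$.

Give $U_j$ the \emph{weight} $j$, give $E$ the weight $0$, and give $t$
the weight $-1$. Let $\psi$ and $\psi_0$ be the ring homomorphisms
$\RR\to\ZZ[t^{\pm1},E,U_0,U_1]$ that fix $t,E,U_0,U_1$ and satisfy, for
$j\ge1$,
$$\psi(U_{j+1})=\psi(U_{j-1})-jt^{-1}\psi(U_j),\qquad
\psi_0(U_j)=(j-1)!\,(-t)^{1-j}\,U_1 .$$
By (B1) the map $\psi$ preserves generating functions, so $\psi(f)=0$ by
Lemma~\ref{lem:indep}. The map $\psi_0$ preserves weights, and by
induction $\psi(U_j)-\psi_0(U_j)$ has only terms of weight less than $j$.
Suppose that all terms of $f$ have weight at most $w$, and let $f_w$ be
the part of weight $w$. It follows that $\psi_0(f_w)=0$.

We claim that $f_w$ can be removed by adding elements of $J$, without
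creating terms of higher weight and without raising the degree in $t$.
This will finish the proof. Indeed, a monomial of degree at most $\tau$
in $t$ has weight at least $-\tau$, so after finitely many repetitions
nothing is left of $f$.

First, if a term of $f_w$ has a factor $tU_{j+1}$ with $j\ge1$, use (B1)
to replace that factor by $-jU_j+tU_{j-1}$. The first new term has smaller
degree in $t$, and the second has smaller weight. After finitely many
steps we still have $\psi_0(f_w)=0$, and every monomial of $f_w$ is of one
of the following two kinds.
\begin{itemize}
\item $t^cE^aU_0^bU_1^r$ with $c\ge1$. This monomial is fixed by $\psi_0$.
\item $E^aU_0^bU^v$ with $r\ge0$ and $v\in\ZZ_{>0}^r$. Its image under
$\psi_0$ is
$$\textstyle\prod_i(v_i-1)!\;(-t)^{r-|v|}E^aU_0^bU_1^r,$$
in which the exponent of $t$ is at most $0$.
\end{itemize}
Since $\psi_0(f_w)=0$, neither the first kind nor the case $r=0$ occurs.
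Moreover, $f_w$ is a sum of elements $E^aU_0^b\sum_{|v|=w}a_vU^v$, each
with $a,b,r$ fixed and with $\sum_va_v\prod_i(v_i-1)!=0$.

By Proposition~\ref{pro:factorial}, the polynomial $\sum_va_vy^v$ is an
integer combination of elements $S^m\rho(u,h)$ with $m+|u|+1=w$. Consider
$D^mR(u,h)$, which lies in $J$ by (B2) and does not involve $t$. The
derivation $D$ raises weights by at most one, and for positive $v$ we
have $DU^v=\sum_iU^{v+\e_i}+\sum_iU^{v-\e_i}$. So all terms of
$D^mR(u,h)$ have weight at most $w$, and its part of weight $w$ is
obtained from $S^m\rho(u,h)$ by replacing each $y^v$ with $U^v$.
Subtracting the corresponding combination of the elements
$E^aU_0^bD^mR(u,h)$ removes $f_w$, which proves the claim.

Every step is either a substitution or the solution of a finite linear
system over $\ZZ$, so the certificate can be computed. \qed

\medskip
For example, Regev's identity \eqref{eq:Regev} says that
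$T_3((2,1,0))=T_3(\emptyset)''-T_3(\emptyset)$. Relations (A1), (A3) and
(A4) reduce both sides to $E(U_0+2U_1-2U_3-U_4)$, so here reflections are
enough. For \eqref{eq:four}, put $R_{ij}=R\bigl((i,j),(j,-i)/\gcd(i,j)\bigr)$.
The same three relations reduce the left side minus the right side to
$$DR_{42}-2R_{43}-4R_{42}+R_{51}-2R_{32}+3R_{31}+6R_{21}.$$
This proves \eqref{eq:four} and specifies a bijection for it.

Shifting $n$ is the operation $\A\mapsto\A'$, and multiplying by $n$ is
the operation $\A\mapsto t\A'$. Thus Theorem~\ref{thm:main} contains the
following answer to Zeilberger's question.

\begin{cor}
Every identity of the form
$$\sum_{k,\mu,i}p_{k,\mu,i}(n)\,|\T_k(\mu;n+i)|=0\qquad(n\ge n_0),$$
with finitely many nonzero $p_{k,\mu,i}\in\ZZ[n]$, has a bijective proof
by the procedure {\rm(C1), (C2)}. In particular this holds for the linear
recurrences satisfied by $|\T_k(n)|$, for every $k$.
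\end{cor}

The SYTs with a prescribed entry in a prescribed cell, also considered
in~\cite{EZ}, form a finite sum of shifted skew strips and are covered
as well. Theorem~\ref{thm:main} applies equally to nonlinear identities.
For instance, the walks of length $2n$ from $(r,\dots,1)$ to itself in the
chamber of type $A$ are ${2n\choose n}$ times as many as the permutations
of $[n]$ with no increasing subsequence longer than $r$~\cite{GWW}. The
Painlev\'e equations of~\cite{AvM,TW} for this generating function, and
for those of the other basic classes, acquire bijective proofs once their
denominators are cleared.

\subsection{The running time}
The involution principle may take exponentially many steps in general.
For skew strips the procedure is fast on average, and a variant that
proves the same identity is always fast.

\begin{thm}\label{thm:time}
Suppose that the expressions $F$ and $G$ in Theorem~\ref{thm:main} involve
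only $t$, skew strips and their derivatives. Then there are a certificate
and a polynomial $m=m(n)$ such that the following hold for large $n$.
\begin{enumerate}
\item The bijection $\phi:F(n)\to G(n)$ uses at most $m$ moves on average.
\item The same moves, together with the Robinson--Schensted
correspondence, give a bijection between $2m$ copies of $F(n)$ and $2m$
copies of $G(n)$ that runs in polynomial time on every input.
\end{enumerate}
\end{thm}

\begin{proof}
Assign a \emph{rate} to each basic class and its derivatives, namely the
size of its alphabet. It is $1$ for $E$, $2$ for $U_j$, $2r$ for a chamber
in $\ZZ^r$, and $k$ for $T_k(\mu)$. Give $t$ the rate $0$, and add rates
over products. All our relations are homogeneous for this grading. Let
$K$ be the largest rate of a monomial of $F$ or $G$. We may assume that
$K\ge1$, and we may drop from \eqref{eq:cert} all terms of rate greater
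than $K$. Below, $c$ is a sufficiently large constant.

An object of size $n$ in a monomial of rate $\kappa\ge1$ is described by a
word in $[\kappa]^n$, a bounded number of positions for the factors $t$,
and a bounded number of extra letters for the derivatives. So the monomial
has at most $n^c\kappa^n$ such objects, and we obtain an injection
$Q(n)\to[n^c]\times[K]^n$.

Conversely, let $H=t^a\prod_iT_{k_i}(\mu^i)^{(d_i)}$ have rate
$\kappa\ge1$, and take a word in $[\kappa]^n$. Record its first $a$
letters and give their positions to $t^a$. Split the alphabet into parts of
sizes $k_i$, and apply the Robinson--Schensted correspondence to the
subword of the remaining letters in each part. The $i$th insertion tableau
is determined by $k_i^2$ integers between $0$ and $n$, which we record. The
$i$th recording tableau has at most $k_i$ rows. Its word therefore belongs
to $T_{k_i}(\mu^i)$, and still does after we append $d_i$ letters $1$. This
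defines an injection $[\kappa]^n\to[n^c]\times H(n)$.

These two bounds show that the exponential growth rate of $|F(n)|=|G(n)|$
is $K$, and that both $F$ and $G$ contain a monomial of rate $K$. With
$m=n^{2c}$ we obtain injections of $Q(n)$ into $m$ copies of $F(n)$ and
into $m$ copies of $G(n)$. They can be computed and inverted, and their
images recognized, in polynomial time.

The trajectories of $\gamma$ are disjoint, so together they use at most
$|Q(n)|\le m|F(n)|$ moves. This proves (1). For (2), regard $Q(n)$ as a
subset of $mF(n)$, and extend \eqref{eq:gamma} by the identity to a
bijection $mF+F\to mF+G$. Applying it to $m$ further copies of $F$, one
after another, gives a bijection $2mF\to mF+mG$. In the same way
$\gamma^{-1}$ gives a bijection $2mG\to mG+mF$. We compose the first with
the inverse of the second. Each object undergoes at most $2m$ moves, and
each move takes polynomial time.
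\end{proof}

\subsection{Descents and the case of three rows}
The descent set of a tableau with word $w_1w_2\cdots w_n$ is
$\{j:w_j<w_{j+1}\}$. Jeu de taquin preserves it, and it is reasonable to
ask the same of a natural bijection. Consider an identity
\begin{equation}\label{eq:linear}
\sum_{\mu}\sum_{i\ge0}a_{\mu,i}\,|\T_k(\mu;n+i)|=0\qquad(n\ge0),
\end{equation}
with $k$ fixed and finitely many nonzero integers $a_{\mu,i}$. A bijection
between its positive and its negative part is \emph{descent-preserving} if
there is a constant $b\ge0$ such that, for all large $n$, it preserves the
descent set of the last $n-b$ letters.

\begin{thm}\label{thm:descent}
If $k\le3$, every identity \eqref{eq:linear} has a descent-preserving
bijection. For each $k\ge4$ there is an identity \eqref{eq:linear} that
has none. For $k=4$, identity \eqref{eq:four} has none.
\end{thm}

\begin{proof}
We work with symmetric polynomials in $k$ variables, and evaluate them at
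the eigenvalues of a matrix. Let $L(f)$ be the sum of the Schur
coefficients of $f$. By the Pieri rule, $|\T_k(\mu;n)|=L(s_\mu e_1^n)$. It
is known that
\begin{equation}\label{eq:Haar}
L(f)=\int_{O(k)}f(g)\det(1+g)\,dg;
\end{equation}
see~\cite{BR}. Indeed, the Haar integral of $s_\lambda$ is $1$ if all parts
of $\lambda$ are even and $0$ otherwise. Also $\det(1+g)=\sum_je_j(g)$, and
exactly one vertical strip added to $\lambda$ makes all $k$ parts even. The
factor $\det(1+g)$ is nonnegative, and it vanishes outside $SO(k)$.

Put $f=\sum a_{\mu,i}\,s_\mu e_1^i$. We claim that \eqref{eq:linear} has a
descent-preserving bijection if and only if $f$ vanishes on $SO(k)$. A skew
Schur function is the sum of the fundamental quasisymmetric functions
indexed by the descent sets of its SYTs~\cite[Theorem 7.19.7]{Stanley}, and
the fundamental functions are linearly independent. The signed sum of these
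functions over the last $n-b$ letters of the objects in \eqref{eq:linear}
is therefore a symmetric function, in which $s_\nu$ has coefficient
$L(fe_1^bs_\nu)$ for $\nu\vdash n-b$. So a descent-preserving bijection
exists exactly when, for some $b$, we have $L(fe_1^bs_\nu)=0$ for all $\nu$
of large size. By \eqref{eq:Haar} this holds if $f$ vanishes on $SO(k)$.
Conversely, it implies that $L((fe_1^b)^2e_k^j)=0$ for large $j$. On
$SO(k)$ we have $e_k=1$, and $fe_1^b$ is real. Hence $f$ vanishes near the
identity matrix, and by analyticity on all of $SO(k)$. This proves the
claim.

Let $k\le3$. On $SO(k)$ we have $e_j=e_{k-j}$, so $f$ agrees there with a
polynomial in $e_1$. Identity \eqref{eq:linear} says that $L(fe_1^n)=0$ for
all $n$. Thus $L(f^2)=0$, and $f$ vanishes on $SO(k)$.

Let $k\ge4$ and $\ell=\lfloor k/2\rfloor$. Consider the ${M+2\choose2}$
partitions $\mu=(\mu_1,\mu_2)$ with $\mu_1\le M$. The polynomials $s_\mu$
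are linearly independent on $SO(k)$, since
$s_\mu(z_1,z_2,z_1^{-1},z_2^{-1},1,\dots,1)$ has lexicographically leading
term $z_1^{\mu_1}z_2^{\mu_2}$. By (A3) and (A4), the generating function of
$T_k(\mu)$ is $e^{\varepsilon t}$ times a form of degree $\ell$ in
$u_0,\dots,u_{M+k}$. By (B1), each $u_j$ is a linear combination of
$t^{-i}u_0$ and $t^{-i}u_1$ with $0\le i\le j$. So these generating
functions span a rational vector space of dimension at most
$(\ell+1)(\ell(M+k)+1)$. For large $M$ they are linearly dependent. This
gives an identity \eqref{eq:linear} whose $f$ does not vanish on $SO(k)$.

Finally, for \eqref{eq:four} we have
$$f=(e_1^2+4e_1-12)\,e_2-7(e_2^2-e_1e_3)-e_1^3+7e_1^2-8e_1+4.$$
At a rotation with eigenvalues $i,i,-i,-i$ we have $e_1=0$ and $e_2=2$, so
$f=-48$.
\end{proof}

\section{A conjecture}
Our bijections rely on the involution principle, and we have no polynomial
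bound for the longest trajectory of the procedure (C1), (C2). For
unconstrained walks the signs in (A2) and (A3) play no part, and we expect
that no iteration is needed. Call it a \emph{substitution} to replace a
summand $HP^{(i)}$ of an expression by $HQ^{(i)}$, where $H$ is a monomial
and $P=Q$ is one of our relations, read in either direction.

\begin{con}
Let $F$ and $G$ be finite sums of classes $U^v$, $v\in\ZZ^r$, with
$|F(n)|=|G(n)|$ for all $n$. Then, for some $j$, the expression $F^{(j)}$
can be turned into $G^{(j)}$ by finitely many substitutions of the types
{\rm(A1)} and {\rm(B2)}.
\end{con}

This would give a bijection in which the number of moves does not depend
on $n$. The conjecture holds for $r=1$, since $u_0,u_1,u_2,\dots$ are
linearly independent. We have not proved it for any $r\ge2$.

\end{document}
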